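# A short proof of the selection principle for steady planar Euler flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gui, Xie and Xu classified the vanishing viscosity limits of steady Navier–Stokes flows in bounded planar domains and in periodic channels. They also showed that every non-shear steady Euler flow in a periodic channel has a contractible closed streamline. We give a short proof of their full theorem. The viscous limit is handled by one test field, and the contractible streamline is found by comparing the flux of vertical momentum through two curves.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a smooth domain, and let $v,P\in C^2(\overline\Omega)$ solve
$$
v\cdot\nabla v+\nabla P=0,\quad \operatorname{div}v=0\ \text{ in }\Omega,\qquad v\cdot n=0\ \text{ on }\partial\Omega. \tag{E}
$$
Write $\omega=\partial_1v_2-\partial_2v_1$. We call $v$ a *viscous limit* of the flows $v^\nu$ if, along a sequence $\nu\to0^+$, the pairs $v^\nu\in C^2(\Omega)\cap C(\overline\Omega)$, $P^\nu\in C^1(\Omega)$ solve
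$$
-\nu\Delta v^\nu+v^\nu\cdot\nabla v^\nu+\nabla P^\nu=0,\quad \operatorname{div}v^\nu=0\ \text{ in }\Omega, \tag{NS}
$$
and $v^\nu\to v$ in $H^1_{\rm loc}(\Omega)$.

**Theorem.**

**(A)** *Let $\Omega$ be bounded and connected. Then $v$ is a viscous limit of flows with zero flux through each component of $\partial\Omega$ if and only if $\omega$ is constant.*

**(B)** *Let $\Omega=\mathbb R\times(-1,1)$ and let $v$ be $T$-periodic in $x_1$. Then $v$ is a shear flow $(g(x_2),0)$ or has a contractible closed streamline.*

**(C)** *Let $\Omega=\mathbb R\times(-1,1)$. Then $v$ is a viscous limit of velocities $v^\nu$ that are $T$-periodic in $x_1$ and satisfy $\int_0^Tv_2^\nu(x_1,-1)\,dx_1=0$ if and only if $v=(c_0+c_1x_2+c_2x_2^2,\,0)$ for some constants $c_0,c_1,c_2$.*

The flux condition in (A) is automatic when $\Omega$ is simply connected. The pressures in (C) need not be periodic.

### Previous work

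The theorem is due to Gui, Xie and Xu [8, Theorem 1.1], who also require convergence in $L^\infty_{\rm loc}$. Part (A) extends the principle of Prandtl [10] and Batchelor [1]; see [4] for a rigorous version with a single eddy. Part (B) follows rigidity theorems of Hamel and Nadirashvili [9] for flows without stagnation, and of Drivas and Nualart [5] for laminar flows.

The only earlier proofs of (A) and (C) that we know are those of [8]. For (B), Gui, Wang, Xu and Yang [7] found a pointwise formula for the total curvature density $|\nabla v|^2-|\nabla|v||^2$, and used it to extend the result to non-periodic flows. Specialized to periodic flows, their argument is the simplest earlier proof of (B) known to us.

### What is new

Our contribution is the proof. Each of the three main steps is simplified.

1. **The viscous limit.** In [8] one constructs families of closed streamlines of $v^\nu$, proves convergence of the regions between them, and integrates Batchelor's identity twice in the level. We test (NS) with $\phi(u^\nu)v^\nu$, where $u^\nu$ is the stream function. No streamline of $v^\nu$ is needed.

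2. **Rigidity.** Both [8] and [7] show that the total curvature vanishes. This requires control of the turning of the tangent along streamlines. It also requires a summation over almost all streamlines, by maximal tubes in [8] and by the coarea formula in [7]. We need neither: we apply the divergence theorem to a single streamline.

3. **Excluding eddies in (C).** In [8] one builds a maximal eddy, applies Hopf's lemma twice, and propagates constant vorticity across the boundary of the eddy. We observe that $v_2$ is harmonic on the whole component of $\{v\ne0\}$ containing the eddy, and hence vanishes there.

The proof also gives slightly more. Convergence in $L^\infty_{\rm loc}$ is not needed, and Proposition 2 locates the contractible streamlines in (B).

Several ingredients are known, and we reprove all of them. The use of Sard's theorem, the idea of averaging Batchelor's identity over levels, and the circulation bound in (2) come from [8]. The pressure equation (4) and its maximum principle are used for flows without stagnation by Gui, Li, Xie and Xu [6]; see also [3]. The vertical momentum balance is used for flows with $v_1\ge0$ by Cao, Fan and Zhan [2].

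Beyond calculus, we use only Sard's theorem, the Jordan curve theorem, the Poincaré and Sobolev inequalities, and the maximum principle for harmonic functions.

## 2. Closed streamlines

In case (A) let $M=\Omega$. In cases (B) and (C) let $M$ be the cylinder $(\mathbb R/T\mathbb Z)\times(-1,1)$. Note that a viscous limit in (C) is $T$-periodic.

By the slip condition, $v=\nabla^\perp u=(-\partial_2u,\partial_1u)$ for a function $u$ on $\overline M$ that is constant on each boundary component. We have $\omega=\Delta u$. In terms of the Bernoulli function $B=P+\frac12|v|^2$, the momentum equation reads
$$
\nabla B=\omega\nabla u. \tag{1}
$$
Thus $B$ is constant along streamlines and boundary components. In the periodic case $\nabla P$ is periodic, so $P(x+Te_1)-P(x)$ is constant. This constant is zero, because $B$ is constant on a wall. Hence $P$ and $B$ are functions on $\overline M$.

Put $U=\{x\in M: v(x)\neq0\}$. A *closed streamline* is a nonconstant periodic orbit of $v$ in $M$.

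**Lemma 1.** *The union of the closed streamlines is dense in $U$.*

*Proof.* If $D\subset U$ is an open disc, then $u(D)$ is a nondegenerate interval. By Sard's theorem it contains a regular value $r$ different from the finitely many boundary values of $u$. The set $\{u=r\}$ is a compact one-dimensional manifold in $M$, and $v$ is tangent to it and nowhere zero on it. Its components are therefore closed streamlines, and one of them meets $D$. ∎

For a closed streamline $\Gamma$ write $C(\Gamma)=\oint_\Gamma|v|\,d\ell>0$. We say that $\Gamma$ *wraps* if $M$ is the cylinder and $\Gamma$ is not contractible. In particular, no streamline wraps in case (A).

A wrapping streamline $\Gamma$ and the lower wall together bound a region. Let $n$ be its outer normal. Along $\Gamma$ we have $\nabla u=\pm|v|n$, with a fixed sign. Applying the divergence theorem in this region to $e_2$ and to $\nabla u$ gives
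$$
\oint_\Gamma n_2\,d\ell=T,\qquad C(\Gamma)\le L:=1+\int_M|\omega|\,dx+\int_0^T|v_1(x_1,-1)|\,dx_1. \tag{2}
$$

## 3. Proof of (B)

If $v_2\equiv0$, then $\partial_1v_1=0$ and $v$ is a shear flow. So (B) follows from the next statement.

**Proposition 2.** *Let $M$ be the cylinder and suppose $v_2\not\equiv0$. Add a constant to $P$ so that $\min_{\overline M}B=0$. For all small $\varepsilon>0$, the set $\{B<\varepsilon\}$ contains closed streamlines, and all of them are contractible.*

*Proof.* The vertical component of (E) says that the field $F=v_2v+Pe_2$ is divergence free. Hence its flux through a horizontal circle,
$$
K=\int_0^T(v_2^2+P)(x_1,x_2)\,dx_1, \tag{3}
$$
does not depend on $x_2\in[-1,1]$. Since $v_2$ vanishes on the walls but not identically, $P$ is not constant.

*Step 1: $P\geq0$.* Where $v\ne0$, write locally $v=|v|(\cos\theta,\sin\theta)$. By (E),
$$
\nabla P=(v_1\partial_2v_2-v_2\partial_2v_1,\ v_2\partial_1v_1-v_1\partial_1v_2)=-|v|^2\nabla^\perp\theta .
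$$
Therefore
$$
\operatorname{div}\big(|v|^{-2}\nabla P\big)=0\quad\text{in }U. \tag{4}
$$
On the walls, $\partial_2P=-v\cdot\nabla v_2=0$.

Suppose that $\min P<c<0$, and let $\eta=(c-P)_+^2$. On the support of $\eta$ we have $|v|^2=2(B-P)\ge2|c|$. So $\eta|v|^{-2}\nabla P$, extended by zero, is a $C^1$ field on $\overline M$ tangent to the walls. Hence
$$
0=\int_M\operatorname{div}\big(\eta|v|^{-2}\nabla P\big)\,dx=-2\int_{\{P<c\}}(c-P)\frac{|\nabla P|^2}{|v|^2}\,dx.
$$
It follows that $\nabla\eta\equiv0$. Then $\eta$ is a positive constant and $P$ is constant, a contradiction. Thus $P\ge0$, and consequently
$$
K>0,\qquad |v|^2\le2B. \tag{5}
$$

*Step 2: streamlines with small $B$ do not wrap.* Let $\Gamma$ be a wrapping streamline, and let $B_\Gamma$ be the value of $B$ on it. The flux of $F$ through $\Gamma$ also equals $K$, and $v\cdot n=0$ on $\Gamma$. By (2) and (5),
$$
0<K=\oint_\Gamma Pn_2\,d\ell=TB_\Gamma-\frac12\oint_\Gamma|v|^2n_2\,d\ell\ \le\ TB_\Gamma+L\sqrt{B_\Gamma}.
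$$
So $\{B<\varepsilon\}$ contains no wrapping streamline once $T\varepsilon+L\sqrt\varepsilon\le K$.

*Step 3: closed streamlines with small $B$ exist.* By (5), $B\not\equiv0$, while $\min B=0$. Hence $(\varepsilon-B)_+^2$ is not constant, and there is a point of $M$ where $B<\varepsilon$ and $\nabla B\ne0$. By (1), this point lies in $U$. By Lemma 1, some closed streamline meets the open set $U\cap\{B<\varepsilon\}$. It stays in that set because $B$ is constant on it. ∎

## 4. The constraint imposed by viscosity

Taking the curl of (1) gives $v\cdot\nabla\omega=0$. So $\Delta v=\nabla^\perp\omega$ is parallel to $v$ in $U$:
$$
\Delta v=qv\ \text{ in }U,\qquad\text{where } q=\frac{v\cdot\Delta v}{|v|^2}\in C(U). \tag{6}
$$

**Lemma 3.** *Let $v$ be a viscous limit as in (A) or (C). There is a constant $b\geq0$ such that, on every closed streamline $\Gamma$,*
$$
q=0\ \text{ if $\Gamma$ does not wrap},\qquad |q|=\frac b{C(\Gamma)}\ \text{ if $\Gamma$ wraps}.
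$$

*Proof.* Add a constant to $u$ so that $u=0$ on $\Gamma$. Move $\Gamma$ by the flow of $\nabla u/|\nabla u|^2$ for times $|s|<\delta$, with $\delta$ small. This sweeps out an annulus $N\Subset U$, foliated by closed streamlines $\Gamma_s=N\cap\{u=s\}$, with $|u|=\delta$ on $\partial N$. In these coordinates $dx=|v|^{-1}d\ell\,ds$. Since $\omega$ is constant on each $\Gamma_s$, we have $\omega=f(u)$ in $N$ with $f\in C^1$. Hence $q=f'(u)$ in $N$.

The curve $\Gamma$, possibly together with some components of $\partial M$, bounds a region of $M$. In the cylinder, only the lower wall is needed. By the flux hypothesis, $v^\nu$ has zero flux through $\Gamma$, so $v^\nu=\nabla^\perp u^\nu$ on $\overline N$. Normalize $u^\nu$ by $\int_N(u^\nu-u)\,dx=0$. Then $u^\nu\to u$ in $H^2(N)$, hence uniformly and in $W^{1,4}(N)$.

Fix $\phi\in C_c^\infty(-\delta,\delta)$ with $\int\phi=1$, and set
$$
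w^\nu=\phi(u^\nu)v^\nu,\qquad w=\phi(u)v.
$$
The field $w^\nu$ is divergence free and orthogonal to $\nabla u^\nu$. For small $\nu$ it has compact support in $N$, by uniform convergence. Also $w^\nu\to w$ in $H^1(N)$, since
$$
\partial_jw^\nu=\phi(u^\nu)\,\partial_jv^\nu+\phi'(u^\nu)\,\partial_ju^\nu\,v^\nu .
$$

With $B^\nu=P^\nu+\frac12|v^\nu|^2$, equation (NS) reads $\nu\Delta v^\nu=\nabla B^\nu-(\Delta u^\nu)\nabla u^\nu$. Multiplying by $w^\nu/\nu$ and integrating gives
$$
\frac1\nu\int_Nw^\nu\cdot\nabla B^\nu\,dx=-\int_N\nabla w^\nu:\nabla v^\nu\,dx\ \longrightarrow\ \int_Nw\cdot\Delta v\,dx=\int_{-\delta}^{\delta}\phi(s)f'(s)C(\Gamma_s)\,ds. \tag{7}
$$

Suppose $\Gamma$ does not wrap. Then $N$ is a planar region or lifts to one, and $B^\nu$ is single valued there. So the left side of (7) is zero.

Suppose $\Gamma$ wraps. Since $\nabla B^\nu$ is periodic, $B^\nu-\nu\beta_\nu x_1$ is periodic for a constant $\beta_\nu$ that depends on neither $\Gamma$ nor $\phi$. The left side of (7) then equals $\beta_\nu\int_Nw_1^\nu\,dx$. On $\Gamma_s$ we have $v_1/|v|=\pm n_2$, with a sign independent of $s$. So (2) gives
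$$
\int_Nw^\nu_1\,dx\longrightarrow\int_{-\delta}^\delta\phi(s)\oint_{\Gamma_s}\frac{v_1}{|v|}\,d\ell\,ds=\pm T.
$$
Hence $\beta_\nu$ converges to a finite limit $\beta$, and the right side of (7) equals $\pm T\beta$.

Now let $\phi\ge0$ concentrate at $s=0$. We get $f'(0)C(\Gamma)=0$ in the first case and $f'(0)C(\Gamma)=\pm T\beta$ in the second. Take $b=T|\beta|$, or $b=0$ if no streamline wraps. ∎

## 5. Proofs of (A) and (C)

**Proof of (A).** If $\omega$ is constant, then $\Delta v=0$, and we may take $(v^\nu,P^\nu)=(v,P)$.

Conversely, let $v$ be a viscous limit as in (A). Lemmas 1 and 3 give $q=0$ in $U$, so $\Delta v=0$ in $\overline U$. On the open set $M\setminus\overline U$ we have $v=0$. Thus $\nabla^\perp\omega=\Delta v=0$ everywhere, and $\omega$ is constant. ∎

**Proof of (C).** If $v=(c_0+c_1x_2+c_2x_2^2,0)$, we may take $(v^\nu,P^\nu)=(v,\,2\nu c_2x_1)$.

Conversely, let $v$ be a viscous limit as in (C). Put $\kappa=b/L$ if $b>0$, and $\kappa=1$ if $b=0$. By Lemma 3 and (2), on every closed streamline
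$$
q=0\quad\text{or}\quad|q|\ge\kappa. \tag{8}
$$
By Lemma 1 and continuity, (8) holds at every point of $U$.

Suppose there is a contractible closed streamline $\Gamma$, and let $V$ be the component of $U$ containing it. Since $q=0$ on $\Gamma$ and $V$ is connected, (8) forces $q=0$ in $V$. By (6), $v_2$ is harmonic in $V$. Every boundary point of $V$ in the compact cylinder $\overline M$ is a zero of $v$ or lies on a wall, so $v_2=0$ on $\partial V$. The maximum principle gives $v_2=0$ in $V$. Then $\Gamma$ is a horizontal circle, which is not contractible. This is a contradiction.

By (B), therefore, $v=(g(x_2),0)$. A horizontal circle on which $g\ne0$ is a wrapping streamline, with $q=g''/g$ and $C(\Gamma)=T|g|$. By Lemma 3 and continuity, $|g''|=b/T$ on the closure of $\{g\neq0\}$. Off that closure, $g''=0$. So the continuous function $g''$ takes at most three values and is constant. ∎

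## 6. Two remarks

The two extensions given in [8] follow from the same argument.

**Small forces.** Add to (NS) a continuous force $h^\nu$, periodic in case (C), with $h^\nu/\nu\to0$ in $L^1_{\rm loc}$. Assume, as in [8], that $v^\nu\to v$ also in $L^\infty_{\rm loc}$. The only change in (7) is a term $\nu^{-1}\int_Nh^\nu\cdot w^\nu\,dx$, which tends to zero. So the limits are again those described in (A) and (C).

**Part (B) for $v,P\in C^1(\overline\Omega)$.** In Sections 2 and 3, second derivatives of $v$ and $P$ were used only in Step 1, to obtain $\int_M\nabla\eta\cdot G(v)\,dx=0$, where
$$
G(z)=\frac{z_2\nabla^\perp z_1-z_1\nabla^\perp z_2}{|z|^2},\qquad G(v)=\frac{\nabla P}{|v|^2}.
$$
Let $z$ be a smooth field that is tangent to the walls and has no zero on $\operatorname{supp}\eta$. Near $\operatorname{supp}\eta$, the field $G(z)=-\nabla^\perp\arg z$ is divergence free and tangent to the walls. So $\int_M\nabla\eta\cdot G(z)\,dx=0$.

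It remains to let $z\to v$ in $C^1(\overline M)$. Such fields $z$ are obtained from any smooth approximation of $v$, by subtracting from its second component the function affine in $x_2$ with the same wall values.
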